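\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\fs}{\mathfrak{S}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\large\bf Odd Words and Sprout Symmetric Functions}\\[.2in]
{\bf\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Let $A_n$ be the part of degree $n$ of the product $\prod_i\sec\sqrt{x_i}$. Amdeberhan, Shareshian and Stanley showed that the coefficients of $(2n)!A_n$ in the basis of complete symmetric functions are nonnegative integers whose sum is the Euler number $E_{2n}$. They left open the problem of interpreting these coefficients combinatorially. We solve this problem. The coefficient of $h_\lambda$ counts words, with bars allowed on certain letters, in which $k$ occurs $2\lambda'_k$ times and successive occurrences of $k+1$ are separated by an odd number of $k$'s. The proof rests on a computation in an exterior algebra, and we express the coefficients through a multivariate form of Stanley's umbral specialization for alternating permutations. We also obtain the corresponding rule for alternating permutations of a multiset, and a similar rule for symmetric sums of multiple zeta values at even arguments.
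\end{abstract}

\section{Introduction.}\label{sec:intro}
Stanley \cite{alt} gave a method for counting classes of alternating permutations: one writes a symmetric function in terms of power sums, and then specializes the power sums umbrally. We relate this method to a problem that arose twenty years later. Our notation for symmetric functions is that of \cite[Ch.~7]{ec2}. In particular, $\Lambda$ is the ring of symmetric functions, $\lambda'$ is the conjugate of the partition $\lambda$, and $\ell(\lambda)$ is its number of parts. We write $[d]=\{1,\dots,d\}$. The \emph{Euler number} $E_{2n}$ counts the \emph{alternating} permutations $a_1>a_2<a_3>\cdots>a_{2n}$ in $\fs_{2n}$, and $\sum_n E_{2n}u^{2n}/(2n)!=\sec u$.

Let $F(t)$ be a power series with $F(0)=1$. Amdeberhan, Shareshian and Stanley \cite{sprout} call the homogeneous components of $\prod_iF(x_i)$ the \emph{sprout sequence} with \emph{seed} $F$. Their principal example, which comes from work of Amdeberhan, Ono and Singh, is
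$$ \sum_{n\geq 0}A_nt^n=\prod_i\sec\sqrt{x_it}. $$
They interpret the coefficients of $A_n$ in the monomial, power sum and Schur bases in terms of alternating permutations and skew tableaux. For the complete symmetric functions, write
$$ (2n)!\,A_n=\sum_{\lambda\vdash n}c_\lambda h_\lambda. $$
Thus $2!A_1=h_1$ and
\begin{align*}
4!A_2&=h_1^2+4h_2,\\
6!A_3&=h_1^3+12h_2h_1+48h_3,\\
8!A_4&=h_1^4+24h_2h_1^2+16h_2^2+256h_3h_1+1088h_4.
\end{align*}
It is shown in \cite{sprout} that the $c_\lambda$ are nonnegative integers with sum $E_{2n}$, and special values such as $c_{(n)}=nE_{2n-1}$ are determined. The problem of finding a combinatorial interpretation of $c_\lambda$ is left open there.

The known reason for positivity is analytic. The product formula for the cosine gives
$$ c_\lambda=(2n)!\left(\frac 2\pi\right)^{2n}m_\lambda\left(1,\frac1{3^2},\frac1{5^2},\dots\right). $$
Expanding $m_\lambda$ in elementary symmetric functions or in power sums turns this into a finite formula, but one with signs. It is also shown in \cite{sprout} that $(2n)!A_n$ is, up to the involution $\omega$, a sum of chromatic symmetric functions of interval graphs. These graphs may contain claws, so Hikita's proof \cite{hikita} of the Stanley--Stembridge conjecture does not apply to the individual terms. Chae \cite{chae} studies a related positivity question for perfect matchings with a fixed opening set. Chen, Ono and Mogielnicki \cite{com} refine the power sum expansion of $A_n$, and Alexandersson and Dai \cite{a-d} connect $A_n$ with their partition division maps. To our knowledge, no rule for general $c_\lambda$ has been given.

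We prove the following. (a) The number $c_\lambda$ counts \emph{barred odd words} of content $2\lambda'$ (Theorem~\ref{thm:main}). This solves the problem. (b) More generally, the number of alternating permutations of any multiset of even size has a refinement by partitions, given by a subtraction-free rule (Theorem~\ref{thm:multi}). Our proof of (a) goes through this generalization. (c) The rule in (a) can be transferred to alternating permutations by a bijection computable in polynomial time (Theorem~\ref{thm:bij}). (d) The same words, now with odd multiplicities, give the coefficients for the seed $\sqrt t/\sin\sqrt t$. These coefficients are symmetric sums of multiple zeta values (Theorem~\ref{thm:zeta}).

\section{The work of Stanley.}\label{sec:umbral}
We use a symbol $E$ with the following convention. Once an expression has been fully expanded in powers of $E$, we replace $E^{2r}$ by $E_{2r}$ and $E^{2r+1}$ by $0$. Thus $\exp(Eu)$ evaluates to $\sec u$. (In \cite{alt} the odd powers stand for tangent numbers, but no odd powers occur in the results we quote.) Write $f[q_1,q_2,\dots]$ for the result of substituting $q_j$ for $p_j$ in $f\in\Lambda$.

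Let $\tau_{2n}$ be the border strip with row lengths $1,2,\dots,2,1$ and $2n$ squares. Let $\alpha=(\alpha_1,\dots,\alpha_d)$ be a sequence of nonnegative integers with sum $2n$. An \emph{alternating $\alpha$-permutation} is an arrangement
$$ a_1>a_2\leq a_3>a_4\leq\cdots>a_{2n} $$
of the multiset $\{1^{\alpha_1},\dots,d^{\alpha_d}\}$. Building on a character computation of Foulkes, Stanley proved the following \cite[Thms.~2.3 and~7.3]{alt}.

\begin{theorem}[Stanley]\label{thm:stanley}
For homogeneous $f\in\Lambda$ of degree $2n$ we have
$$ \langle f,s_{\tau_{2n}}\rangle=f[E,-1,-E,1,E,-1,-E,1,\dots]. $$
For $f=h_\alpha=h_{\alpha_1}\cdots h_{\alpha_d}$, this is the number of alternating $\alpha$-permutations.
\end{theorem}

We superpose several copies of this specialization, one for each variable $x_i$. Let $E_{(1)},E_{(2)},\dots$ be independent copies of $E$, meaning that the powers of each are evaluated separately. Define $Uf$ by substituting
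\begin{equation}\label{eq:subst}
p_{2j+1}\mapsto(-1)^j\sum_iE_{(i)}x_i^{j+1/2},\qquad p_{2j}\mapsto(-1)^j\sum_ix_i^j
\end{equation}
in $f$ and then evaluating. In each monomial the exponents of $E_{(i)}$ and $\sqrt{x_i}$ have the same parity, so no fractional powers survive. Hence $U$ is a linear map $\Lambda\to\Lambda$ that halves even degrees and vanishes in odd degrees. Define $c(\alpha,\lambda)$ by
$$ Uh_\alpha=\sum_{\lambda\vdash n}c(\alpha,\lambda)h_\lambda. $$

Let $z=(z_1,\dots,z_d)$. Let $M_\lambda(z)$ be the image of $m_\lambda$ under the ring homomorphism defined by $e_r\mapsto e_{2r}(z)$. Applying this homomorphism to one set of variables in the Cauchy identities \cite[Props.~7.4.3 and~7.5.3]{ec2} gives
\begin{align}
\prod_i\sum_{r\geq0}e_{2r}(z)x_i^r&=\sum_\lambda M_\lambda(z)e_\lambda(x),\label{eq:cauchye}\\
\prod_i\Big(\sum_{r\geq0}(-1)^re_{2r}(z)x_i^r\Big)^{-1}&=\sum_\lambda M_\lambda(z)h_\lambda(x).\label{eq:cauchyh}
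\end{align}

\begin{theorem}\label{thm:U}
\emph{(a)} We have $Uh_1^{2n}=(2n)!A_n$. Hence $c_\lambda=c((1^{2n}),\lambda)$.

\emph{(b)} The sum $\sum_\lambda c(\alpha,\lambda)$ is the number of alternating $\alpha$-permutations.

\emph{(c)} The number $c(\alpha,\lambda)$ is the coefficient of $z_1^{\alpha_1}\cdots z_d^{\alpha_d}$ in $M_\lambda(z)$.
\end{theorem}

\begin{proof}
(a) The substitution (\ref{eq:subst}) takes $\exp p_1$ to $\prod_i\exp(E_{(i)}\sqrt{x_i})$, which evaluates to $\prod_i\sec\sqrt{x_i}$. Now compare the terms of degree $n$.

(b) Put $x=(1,0,0,\dots)$. Then every $h_\lambda(x)$ equals $1$, and (\ref{eq:subst}) becomes the specialization of Theorem~\ref{thm:stanley}.

(c) Summing over all $\alpha\in\mathbb{N}^d$, we have
$$ \sum_\alpha z^\alpha h_\alpha=\exp\sum_{j\geq1}\frac1jp_j(z)p_j. $$
Under (\ref{eq:subst}) the right-hand side becomes
$$ \prod_i\frac{\exp(E_{(i)}\theta_i)}{\prod_{a=1}^d\sqrt{1+z_a^2x_i}},\qquad\text{where }\ \theta_i=\sum_{a=1}^d\tan^{-1}(z_a\sqrt{x_i}). $$
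Evaluation replaces the $i$th numerator by $\sec\theta_i$. Let $\ii=\sqrt{-1}$. Since $1+\ii u=\sqrt{1+u^2}\exp(\ii\tan^{-1}u)$, we have
$$ \cos\theta_i\prod_a\sqrt{1+z_a^2x_i}=\re\prod_a(1+\ii z_a\sqrt{x_i})=\sum_r(-1)^re_{2r}(z)x_i^r. $$
Therefore $\sum_\alpha z^\alpha\,Uh_\alpha$ is the left-hand side of (\ref{eq:cauchyh}), and (c) follows.
\end{proof}

Part (c) replaces the infinitely many zeros of the cosine by the zeros of the polynomial $\sum_re_{2r}(z)t^{2r}$. We will see that this polynomial is $\det(I+tT)$ for a very simple skew-symmetric matrix $T$.

\section{Skew-symmetric matrices.}\label{sec:skew}
In this section $T=(T_{ab})$ is any real skew-symmetric $d\times d$ matrix. Define $y=(y_1,\dots,y_{\lfloor d/2\rfloor})$, up to order, by
$$ \det(I+tT)=\prod_j(1+y_jt^2). $$
We express $m_\lambda(y)$ in terms of the entries of $T$.

Let $v_1,\dots,v_d$ be the standard basis of $\rr^d$. We work in the exterior algebra of $\rr^d$ and write its product as juxtaposition. For $X=\{a_1<\cdots<a_k\}\subseteq[d]$ put $v_X=v_{a_1}\cdots v_{a_k}$. The $v_X$ form an orthonormal basis for the scalar product induced from $\rr^d$. Let $\widehat T$ be the algebra endomorphism extending $T$, so that $\widehat Tv_b=\sum_aT_{ab}v_a$. Define an element $\Omega$ and a linear operator $\Phi$ by
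$$ \Omega=\sum_{a<b}T_{ab}v_av_b,\qquad \Phi\xi=e^\Omega\cdot\widehat T\xi. $$
Let $\Phi(X,Y)$ be the coefficient of $v_X$ in $\Phi v_Y$. For instance, when $\#X$ is even, $\Phi(X,\emptyset)$ is the Pfaffian of the principal submatrix of $T$ indexed by $X$.

\begin{theorem}\label{thm:chain}
Let $\lambda$ be a partition with largest part $l\geq1$. Then
$$ m_\lambda(y)=\sum\Phi(X_1,\emptyset)\,\Phi(X_1,X_2)\cdots\Phi(X_{l-1},X_l)\,\Phi(X_l,\emptyset), $$
summed over all sequences $X_1,\dots,X_l$ of subsets of $[d]$ with $\#X_k=2\lambda'_k$.
\end{theorem}

\begin{proof}
Let $P_k$ be the projection onto the elements of degree $2\lambda'_k$. The right-hand side is the expansion, in the basis $v_X$, of
\begin{equation}\label{eq:scalar}
\langle e^\Omega,\ P_1\Phi P_2\Phi\cdots P_l\Phi(1)\rangle.
\end{equation}
We compute this number in another basis. By the normal form for real skew-symmetric matrices, there are orthonormal column vectors $f_j,g_j$ and real numbers $t_j$, for $1\leq j\leq\lfloor d/2\rfloor$, such that
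$$ T=\sum_jt_j(f_jg_j^{\top}-g_jf_j^{\top}),\qquad y_j=t_j^2. $$
Let $\pi_j$ be the exterior product $f_jg_j$. The $\pi_j$ commute and have square zero, and the products $\pi_J=\prod_{j\in J}\pi_j$ are orthonormal. Put $t_J=\prod_{j\in J}t_j$.

The map $T\mapsto\Omega$ is linear and sends $fg^\top-gf^\top$ to the exterior product $fg$. Hence $\Omega=\sum_jt_j\pi_j$ and $e^\Omega=\sum_Jt_J\pi_J$. Since $Tf_j=-t_jg_j$ and $Tg_j=t_jf_j$, we also have $\widehat T\pi_J=t_J^2\pi_J$. Therefore
$$ \Phi\pi_J=\sum_{K\supseteq J}t_Kt_J\,\pi_K. $$
It follows that (\ref{eq:scalar}) equals
$$ \sum_{\substack{J_1\supseteq J_2\supseteq\cdots\supseteq J_l\\ \#J_k=\lambda'_k}}t_{J_1}^2t_{J_2}^2\cdots t_{J_l}^2. $$
The exponent of $y_j$ in a summand is the number of sets $J_k$ containing $j$. These exponents determine the chain, and they run through the distinct rearrangements of $\lambda$, padded with zeros. The sum is thus $m_\lambda(y)$.
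\end{proof}

\section{Multisets.}\label{sec:multi}
We now evaluate $\Phi(X,Y)$ for the \emph{sign matrix} $S_d$. This is the skew-symmetric $d\times d$ matrix whose entries above the diagonal all equal $1$. Each principal submatrix of $S_d$ is again a sign matrix. Expansion along the first row writes the Pfaffian of $S_{2p}$ as an alternating sum of $2p-1$ copies of the Pfaffian of $S_{2p-2}$, so all these Pfaffians equal $1$. Thus for $T=S_d$,
\begin{equation}\label{eq:expomega}
e^\Omega=\sum_{\#X\ \mathrm{even}}v_X.
\end{equation}

\begin{lemma}\label{lem:parity}
Let $T=S_{2p}$, and for $0\leq r\leq 2p$ put $u_r=\sum_{a\leq r}v_a-\sum_{a>r}v_a$. Let $q\geq1$ and $0\leq r_1\leq\cdots\leq r_{2q}\leq2p$. The coefficient of $v_{[2p]}$ in $e^\Omega u_{r_1}\cdots u_{r_{2q}}$ is $2^{2q-1}$ if the numbers $r_i-i$ all have the same parity, and is $0$ otherwise.
\end{lemma}

\begin{proof}
Put $r_0=0$ and $r_{2q+1}=2p$, and let $\beta_i=\sum_{r_i<a\leq r_{i+1}}v_a$ for $0\leq i\leq2q$. Then $u_{r_{i+1}}-u_{r_i}=2\beta_i$ and $u_{r_1}=\beta_0-\beta_1-\cdots-\beta_{2q}$. Hence
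\begin{align*}
u_{r_1}\cdots u_{r_{2q}}&=2^{2q-1}(\beta_0-\beta_{2q})\beta_1\cdots\beta_{2q-1}\\
&=2^{2q-1}(\beta_0\beta_1\cdots\beta_{2q-1}+\beta_1\beta_2\cdots\beta_{2q}).
\end{align*}
If $a_1<\cdots<a_{2q}$, then by (\ref{eq:expomega}) the coefficient of $v_{[2p]}$ in $e^\Omega v_{a_1}\cdots v_{a_{2q}}$ is $\prod_i(-1)^{a_i-i}$. The coefficient we want is therefore $2^{2q-1}$ times
$$ \prod_{i=1}^{2q}\ \sum_{r_{i-1}<a\leq r_i}(-1)^{a-i}\ +\ \prod_{i=1}^{2q}\ \sum_{r_i<a\leq r_{i+1}}(-1)^{a-i}. $$
Each inner sum is $0$ if it has an even number of terms, and equals its last term otherwise. Since $r_0=0$, the first product vanishes unless $r_i\equiv i\pmod 2$ for $1\leq i\leq 2q$, in which case every factor is $1$. Since $r_{2q+1}$ is even, the second product vanishes unless $r_i\equiv i+1\pmod2$ for $1\leq i\leq 2q$, in which case again every factor is $1$.
\end{proof}

Let $X$ and $Y$ be finite sets of integers, and list the symmetric difference $X\triangle Y$ in increasing order. If $Y\subseteq X$, put $W(X,Y)=1$. Otherwise put
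$$ W(X,Y)=2^{\#(Y-X)-1} $$
if the elements of $Y-X$ all occupy positions of the same parity in the list, and $W(X,Y)=0$ if they do not. For instance, omitting braces and commas,
$$ W(13,24)=2,\qquad W(12,23)=1,\qquad W(12,34)=W(14,23)=0. $$

\begin{lemma}\label{lem:W}
Let $T=S_d$. If $X,Y\subseteq[d]$ have even size, then $\Phi(X,Y)=W(X,Y)$.
\end{lemma}

\begin{proof}
The case $Y=\emptyset$ is (\ref{eq:expomega}). So let $\#X=2p$ and $Y=\{b_1<\cdots<b_{2q}\}$, where $q\geq1$. Put $\rho(b)=\#\{a\in X: a\leq b\}$. Consider the homomorphism to the exterior algebra of $\rr^{2p}$ that sends $v_a$ to $v_{\rho(a)}$ if $a\in X$, and to $0$ otherwise. It turns the coefficient of $v_X$ into the coefficient of $v_{[2p]}$, and it sends $\Omega$ to the corresponding element for $S_{2p}$. Moreover it sends
$$ \widehat Tv_b=\sum_{a<b}v_a-\sum_{a>b}v_a\qquad\text{to}\qquad\tfrac12\big(u_{\rho(b-1)}+u_{\rho(b)}\big). $$
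Multiply these expressions for $b=b_1,\dots,b_{2q}$ and expand. In each of the $2^{2q}$ terms the subscripts weakly increase, because $b_i\leq b_{i+1}-1$. Lemma~\ref{lem:parity} therefore gives
$$ \Phi(X,Y)=\frac12\sum_{\eta\in\{0,1\}}\prod_{i=1}^{2q}n_i(\eta), $$
where $n_i(\eta)$ is the number of $b\in\{b_i-1,b_i\}$ with $\rho(b)-i\equiv\eta\pmod2$.

If $b_i\in X$, then $\rho(b_i)=\rho(b_i-1)+1$, so $n_i(\eta)=1$. If $b_i\notin X$, then $n_i(\eta)=2$ when $\rho(b_i)-i\equiv\eta$, and $n_i(\eta)=0$ otherwise. In this second case the position of $b_i$ in $X\triangle Y$ is
$$ \rho(b_i)+i-2\cdot\#\{a\in X\cap Y:a<b_i\}, $$
which has the parity of $\rho(b_i)-i$. Thus if $Y\subseteq X$, both values of $\eta$ contribute $1$ to the sum. Otherwise $\eta$ contributes $2^{\#(Y-X)}$ if every element of $Y-X$ has position congruent to $\eta$, and $0$ if not.
\end{proof}

\begin{theorem}\label{thm:multi}
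Let $\lambda\vdash n$ have largest part $l\geq1$, and let $\alpha=(\alpha_1,\dots,\alpha_d)$ have sum $2n$. Then
$$ c(\alpha,\lambda)=\sum W(X_1,X_2)W(X_2,X_3)\cdots W(X_{l-1},X_l), $$
summed over all sequences $X_1,\dots,X_l$ of subsets of $[d]$ such that $\#X_k=2\lambda'_k$ and each $a\in[d]$ lies in exactly $\alpha_a$ of the sets.
\end{theorem}

\begin{proof}
Let $z_1,\dots,z_d$ be positive reals, and write $z^X=\prod_{a\in X}z_a$. Take $T=DS_dD$, where $D$ is diagonal with entries $\sqrt{z_a}$. The automorphism $\widehat D$ carries the element $\Omega$ for $S_d$ to the one for $T$. Hence if $\Phi_0$ is the operator attached to $S_d$, then the operator attached to $T$ is $\Phi=\widehat D\Phi_0\widehat D$. By Lemma~\ref{lem:W}, for sets of even size,
$$ \Phi(X,Y)=\sqrt{z^Xz^Y}\,W(X,Y). $$
Theorem~\ref{thm:chain} now reads
\begin{equation}\label{eq:M}
m_\lambda(y)=\sum_{\#X_k=2\lambda'_k}W(X_1,X_2)\cdots W(X_{l-1},X_l)\,z^{X_1}\cdots z^{X_l}.
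\end{equation}
The case $\lambda=(1^r)$ says that $e_r(y)=e_{2r}(z)$ for all $r\geq 1$. Consequently $m_\lambda(y)=M_\lambda(z)$ for every $\lambda$. Thus $M_\lambda(z)$ agrees with the right-hand side of (\ref{eq:M}) for all positive $z$, and hence as a polynomial. Now apply Theorem~\ref{thm:U}(c).
\end{proof}

For example, let $\alpha=(2,2,1,1)$. There are no sequences for $\lambda=(1,1,1)$. For $\lambda=(2,1)$ the only sequence is $1234,12$, of weight $1$. For $\lambda=(3)$, the orderings of $12,13,24$ have total weight $10$, those of $12,14,23$ have total weight $2$, and those of $12,12,34$ have weight $0$. Hence $Uh_\alpha=h_2h_1+12h_3$. In agreement with Theorem~\ref{thm:U}(b), there are $13$ alternating $\alpha$-permutations.

Let $R\colon\Lambda\to\Lambda$ be the linear map that sends $m_{2\nu}$ to $m_\nu$ and kills every $m_\nu$ with an odd part. This is row division by $2$, one of the maps studied by Alexandersson and Dai \cite{a-d}.

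\begin{corollary}\label{cor:div}
We have $Re_\alpha=\sum_\lambda c(\alpha,\lambda)e_\lambda$. Hence $R$ and all its powers take $e$-positive symmetric functions to $e$-positive symmetric functions.
\end{corollary}

\begin{proof}
We have $\sum_\alpha z^\alpha e_\alpha(x)=\prod_i\sum_re_r(z)x_i^r$. Applying $R$ in the variables $x$ gives the left-hand side of (\ref{eq:cauchye}). The result follows from Theorems~\ref{thm:U}(c) and~\ref{thm:multi}.
\end{proof}

\textsc{Note.} Several ingredients of the above argument have a history. The Pfaffian of the sign matrix is used in the same spirit by de Bruijn \cite{debruijn}. Baryshnikov and Romik \cite{b-r} count tableaux in diagonal strips, in terms of Euler numbers, by diagonalizing interlacing transfer operators. For rectangular $\lambda=(l^r)$ we have $m_\lambda(y)=e_r(y_1^l,y_2^l,\dots)$, which is a trace on a single exterior power; compare Stembridge's treatment of rectangular monomial immanants \cite{stem}. The factor $e^\Omega$ in $\Phi$ is what allows us to pass between different exterior powers. Finally, the weight $W$ was suggested by the Pieri rule \cite{k-t} for the $\widetilde Q$-polynomials of Pragacz and Ratajski \cite{p-r}, although the proof does not use that rule.

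\section{Odd words.}\label{sec:words}
Let $\kappa=(\kappa_1,\dots,\kappa_l)$ be a sequence of positive integers. A word has \emph{content} $\kappa$ if it is an arrangement of $\{1^{\kappa_1},\dots,l^{\kappa_l}\}$. Call it an \emph{odd word} if, for $1\leq k<l$, there is an odd number of $k$'s between any two successive occurrences of $k+1$.

A \emph{barred odd word} is an odd word in which some set of letters (possibly empty) has been barred, subject to two restrictions: no $1$ is barred, and the first occurrence of each value is not barred. Let $N(\kappa)$ be the number of barred odd words of content $\kappa$. Each odd word of content $\kappa$ can be barred in $\prod_{k\geq2}2^{\kappa_k-1}$ ways.

We can now answer the question of Amdeberhan, Shareshian and Stanley.

\begin{theorem}\label{thm:main}
Let $\lambda\vdash n$, where $n\geq 1$. The coefficient of $h_\lambda$ in $(2n)!A_n$ is the number of barred odd words of content $2\lambda'=(2\lambda'_1,2\lambda'_2,\dots)$. That is,
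$$ c_\lambda=N(2\lambda'). $$
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:U}(a), $c_\lambda$ is given by Theorem~\ref{thm:multi} with $\alpha=(1^{2n})$. The sets $X_1,\dots,X_l$ then partition $[2n]$. They correspond to a word of content $2\lambda'$, in which $X_k$ is the set of positions of the letter $k$.

The increasing list of $X_k\triangle X_{k+1}$ is the list of positions of the letters $k$ and $k+1$. The elements of $X_{k+1}$ occupy places of the same parity in this list exactly when successive ones are separated by an odd number of elements of $X_k$. Hence the weight of the sequence is $0$ unless the word is odd. For an odd word the weight is $\prod_{k=2}^l2^{\#X_k-1}$, the number of ways to bar it.
\end{proof}

For $n=2$ the words in question are
$$ 1111,\qquad 1212,\quad 121\bar2,\quad 2121,\quad 21\bar21, $$
giving $4!A_2=h_1^2+4h_2$. For $n=4$ we obtain the following table, whose last column sums to $E_8=1385$.
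$$ \begin{array}{l|l|r|r|r}
\lambda&\text{content}&\text{odd words}&\text{barrings}&c_\lambda\\ \hline
1111&(8)&1&1&1\\
211&(6,2)&12&2&24\\
22&(4,4)&2&8&16\\
31&(4,2,2)&64&4&256\\
4&(2,2,2,2)&136&8&1088
\end{array} $$
The number of barrings depends only on $\lambda$, so we get the following divisibility property.

\begin{corollary}
If $\lambda\vdash n$ and $n\geq1$, then $c_\lambda$ is divisible by $2^{2n-2\ell(\lambda)-\lambda_1+1}$.
\end{corollary}

\textsc{Note.} Corollary~\ref{cor:div} extends the rule to the seeds $\big(\sum_r(-1)^rt^r/(kr)!\big)^{-1}$ with $k=2^j$. Let $A_n^{(k)}$ be the corresponding sprout sequence. By the two Cauchy identities, the coefficient of $h_\lambda$ in $A_n^{(k)}$ equals the coefficient of $e_\lambda$ in $\prod_i\sum_rx_i^r/(kr)!$. The part of degree $n$ of this product is $R^je_1^{kn}/(kn)!$. Hence the coefficient of $h_\lambda$ in $(kn)!A^{(k)}_n$ is
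$$ \sum_{\nu^1,\dots,\nu^{j-1}}c((1^{kn}),\nu^1)\,c(\nu^1,\nu^2)\cdots c(\nu^{j-1},\lambda), $$
where $\nu^i\vdash kn/2^i$, and each factor is given by Theorem~\ref{thm:multi}. Our method does not apply to other values of $k$.

\section{Alternating permutations.}\label{sec:alt}
Let $\cw_n$ be the set of barred odd words of length $2n$ in which every letter occurs an even number of times. The content of an odd word satisfies $\kappa_k\geq\kappa_{k+1}-1$. Hence a word in $\cw_n$ has content $2\lambda'$ for a unique $\lambda\vdash n$, which we call its \emph{type}. By Theorems~\ref{thm:U} and~\ref{thm:main} we have $\#\cw_n=E_{2n}$. To obtain an efficient bijection with alternating permutations, we count the ways of finishing a word once its smallest letters have been placed. The answer is again umbral.

Let $\sigma=\sigma_1\cdots\sigma_r$ be a sequence of signs $\pm$, with $r$ even. A \emph{$\sigma$-word} is an odd word of length $r$, with even multiplicities, such that the signs of $\sigma$ at the positions of the letter $1$ alternate. Any letter other than a first occurrence may be barred, now including the letter $1$. For $r=0$ there is one $\sigma$-word, the empty word. Define the polynomial
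$$ G(a,b)=\re\,(E+\ii)^a(E-\ii)^b, $$
where $E$ is treated as real. Note that $G(a,b)=G(b,a)$.

\begin{lemma}\label{lem:complete}
If $\sigma$ has $a$ plus signs and $b$ minus signs, then the number of $\sigma$-words is the umbral value of $G(a,b)$.
\end{lemma}

\begin{proof}
Let $g(\sigma)$ be the number of $\sigma$-words. We use induction on $r=a+b$, the case $r=0$ being clear. Let $r>0$. Call $Y\subseteq[r]$ \emph{admissible} if it is nonempty, has even size, and the signs of $\sigma$ alternate along it. Give each $j\in[r]-Y$ the sign $(-1)^{\#(Y\cap[j])}$. This produces a sign sequence $\sigma^Y$, with say $a_Y$ plus signs and $b_Y$ minus signs. Deleting the $1$'s from a $\sigma$-word and lowering the other letters by $1$ shows that
\begin{equation}\label{eq:grec}
g(\sigma)=\sum_{Y\ \mathrm{admissible}}2^{\#Y-1}g(\sigma^Y).
\end{equation}

Now let
$$ C_+=\begin{pmatrix}E+\ii&2\\0&E-\ii\end{pmatrix},\qquad C_-=\begin{pmatrix}E+\ii&0\\2&E-\ii\end{pmatrix}. $$
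The vector $(1,-\ii)^\top$ is an eigenvector of $C_+$ with eigenvalue $E-\ii$, and of $C_-$ with eigenvalue $E+\ii$. So in a suitable basis both matrices are upper triangular, with diagonals $(E-\ii,E+\ii)$ and $(E+\ii,E-\ii)$ respectively. Hence
$$ \tfrac12\tr(C_{\sigma_1}\cdots C_{\sigma_r})=G(a,b). $$

On the other hand, expand the trace as a sum over closed walks on the states $1,2$. The two constant walks contribute $2G(r,0)$. A step from $1$ to $2$ requires a plus sign, and a step from $2$ to $1$ requires a minus sign. Thus the nonconstant walks correspond bijectively to the admissible sets $Y$, by recording the steps at which the state changes. The weight of such a walk has real part $2^{\#Y}G(a_Y,b_Y)$. Therefore
$$ G(a,b)=G(r,0)+\sum_{Y\ \mathrm{admissible}}2^{\#Y-1}G(a_Y,b_Y). $$
The series $\sum_rG(r,0)u^r/r!=\exp(Eu)\cos u$ evaluates to $1$, so $G(r,0)$ evaluates to $0$ for $r>0$. Comparison with (\ref{eq:grec}) completes the induction.
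\end{proof}

For instance, both ${+}{+}{-}{-}$ and ${+}{-}{+}{-}$ admit $(E^2+1)^2=5+2+1=8$ words. The values of $G(a,b)$ have exponential generating function $\cos(u-v)/\cos(u+v)$. Up to normalization they are the numbers of Poupard \cite{poupard}; see also Foata and Han \cite{f-h}.

\begin{theorem}\label{thm:bij}
There is a bijection from the alternating permutations in $\fs_{2n}$ onto $\cw_n$ which, together with its inverse, is computable in time polynomial in $n$. If $\lambda(w)$ denotes the type of the image of $w$, then
$$ (2n)!A_n=\sum_{\substack{w\in\fs_{2n}\\ w\ \mathrm{alternating}}}h_{\lambda(w)}. $$
\end{theorem}

\begin{proof}
Encode a word of $\cw_n$ as follows. For $k=1,2,\dots$, scan from left to right the positions not holding a letter less than $k$, and record for each whether it holds $k$, $\bar k$, or a larger letter. The code has length $O(n^2)$. Order $\cw_n$ lexicographically by codes, order the alternating permutations lexicographically, and match elements of equal rank. To pass between an element and its rank in polynomial time, it suffices to count in polynomial time the elements that begin with a given initial segment.

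For alternating permutations this count depends only on the number of unused values and on how many of them lie below the last entry. It is computed by the recurrence for the Entringer numbers \cite[\S2]{survey}.

For $\cw_n$, suppose that the next symbol of the code belongs to scan $k$. If $k\geq2$, give each scanned position the sign $+$ or $-$ according as an even or odd number of letters $k-1$ precede it. The signs at the positions of $k$ must then alternate. As the scan proceeds, keep track of:
\begin{itemize}
\item whether $k$ has occurred, the parity of its number of occurrences, and (if $k\geq2$) the sign at its latest occurrence;
\item the numbers $a$ and $b$ of positions reserved so far for larger letters that are preceded by an even, respectively odd, number of $k$'s.
\end{itemize}
These data take $O(n^2)$ values and determine the permitted next steps. So the number of ways to finish the scan with each possible value of the data can be found one position at a time. A finished scan is valid if $k$ has occurred a positive even number of times. By Lemma~\ref{lem:complete}, the larger letters can then be filled in and barred in $G(a,b)$ ways. All integers involved have $O(n\log n)$ digits, so the computation takes polynomial time.

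The last assertion of the theorem follows from Theorem~\ref{thm:main}.
\end{proof}

This bijection is algorithmic. It does not describe $\lambda(w)$ by a pattern visible in $w$, in the way that the type of an odd word is visible. We have not found such a description.

\section{Multiple zeta values.}\label{sec:zeta}
Odd words in which every letter occurs an odd number of times have a similar meaning. Let $B_0,B_1,\dots$ be the sprout sequence with seed $\sqrt t/\sin\sqrt t$, and write $B_n=\sum_{\lambda\vdash n}b_\lambda h_\lambda$. The product formula for the sine and the Cauchy identity give
$$ \pi^{2n}b_\lambda=m_\lambda\left(1,\frac1{2^2},\frac1{3^2},\dots\right)=\sum_\gamma\zeta(2\gamma_1,\dots,2\gamma_{\ell(\lambda)}). $$
Here $\gamma$ ranges over the distinct rearrangements of the parts of $\lambda$, and
$$ \zeta(s_1,\dots,s_r)=\sum_{j_1>\cdots>j_r\geq1}j_1^{-s_1}\cdots j_r^{-s_r}. $$
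Hoffman \cite{hoffman} expresses such symmetric sums as signed sums of products of ordinary zeta values. The following formula has no signs.

\begin{theorem}\label{thm:zeta}
Let $\lambda\vdash n$, where $n\geq1$, and let $l\geq\lambda_1$. Then
$$ b_\lambda=\frac{N(2\lambda'_1+1,\,2\lambda'_2+1,\dots,2\lambda'_l+1)}{(2n+l)!}. $$
\end{theorem}

\begin{proof}
Put $d=2n+l$. Consider (\ref{eq:cauchye}) in the variables $x_1,\dots,x_l$ and $z_1,\dots,z_{d+1}$, and take the coefficient of $z_1\cdots z_dz_{d+1}^l$. On the left, each of the $l$ factors must supply $z_{d+1}$ together with an odd number of the other variables. We therefore get $d!\,x_1\cdots x_l$ times the part of degree $n$ of
$$ \prod_{i=1}^l\sum_{r\geq0}\frac{x_i^r}{(2r+1)!}=\prod_{i=1}^l\prod_{j\geq1}\left(1+\frac{x_i}{\pi^2j^2}\right)=\sum_{\mu_1\leq l}b_\mu e_\mu(x). $$
In $l$ variables we have $x_1\cdots x_l=e_l$, and the $e_\nu$ with $\nu_1\leq l$ are linearly independent. Taking $\nu=(l,\lambda_1,\lambda_2,\dots)$ and using Theorem~\ref{thm:U}(c), we obtain
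$$ d!\,b_\lambda=c((1^d,l),\nu). $$

Now apply Theorem~\ref{thm:multi}. The sets $X_1,\dots,X_l$ have sizes $2\nu'_k=2\lambda'_k+2$, and all of them contain $d+1$. Deleting $d+1$ changes none of the weights $W(X_k,X_{k+1})$, and leaves a partition of $[d]$ into sets of sizes $2\lambda'_k+1$. As in the proof of Theorem~\ref{thm:main}, the total weight is the number of barred odd words with this content.
\end{proof}

For example, the odd words of content $(3,3)$ are $121212$ and $212121$, and each has four barrings. Hence $\zeta(4)=8\pi^4/6!=\pi^4/90$. There are eight odd words of content $(5,3)$, again with four barrings each, so
$$ \zeta(4,2)+\zeta(2,4)=\frac{32\,\pi^6}{8!}=\frac{\pi^6}{1260}. $$

\textsc{Note.} If the Pontryagin classes are identified with the $e_k$, then Hirzebruch's polynomial $\widehat A_n$ is $(-1/4)^nB_n$, and the normal Pontryagin classes are the $(-1)^kh_k$. Thus the coefficients of the $\widehat A$-genus in terms of normal Pontryagin numbers are $4^{-n}b_\lambda$, and Theorem~\ref{thm:zeta} gives a counting formula for each of them.

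\begin{thebibliography}{99}

\bibitem{a-d} P. Alexandersson and L. Dai, Partition division maps, symmetric functions and positivity, arXiv:2604.25440.

\bibitem{sprout} T. Amdeberhan, J. Shareshian, and R. P. Stanley, Sprout symmetric functions: Part 1, arXiv:2605.27828.

\bibitem{b-r} Y. Baryshnikov and D. Romik, Enumeration formulas for Young tableaux in a diagonal strip, \emph{Israel J. Math.} \textbf{178} (2010), 157--186.

\bibitem{debruijn} N. G. de Bruijn, On some multiple integrals involving determinants, \emph{J. Indian Math. Soc.} \textbf{19} (1955), 133--151.

\bibitem{chae} M. Chae, Fixed-opening-set positivity for perfect matchings, arXiv:2611.25505.

\bibitem{com} E. Chen, K. Ono, and M. Mogielnicki, Record compositions of alternating permutations and noncommutative symmetric functions, arXiv:2607.12873.

\bibitem{f-h} D. Foata and G.-N. Han, Finite difference calculus for alternating permutations, \emph{J. Difference Equ. Appl.} \textbf{19} (2013), 1952--1966.

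\bibitem{hikita} T. Hikita, A proof of the Stanley--Stembridge conjecture, arXiv:2410.12758.

\bibitem{hoffman} M. E. Hoffman, Multiple harmonic series, \emph{Pacific J. Math.} \textbf{152} (1992), 275--290.

\bibitem{k-t} A. Kresch and H. Tamvakis, Quantum cohomology of the Lagrangian Grassmannian, \emph{J. Algebraic Geom.} \textbf{12} (2003), 777--810.

\bibitem{poupard} C. Poupard, Deux propri\'et\'es des arbres binaires ordonn\'es stricts, \emph{European J. Combin.} \textbf{10} (1989), 369--374.

\bibitem{p-r} P. Pragacz and J. Ratajski, Formulas for Lagrangian and orthogonal degeneracy loci; $\widetilde Q$-polynomial approach, \emph{Compositio Math.} \textbf{107} (1997), 11--87.

\bibitem{ec2} R. P. Stanley, \emph{Enumerative Combinatorics}, vol.~2, Cambridge University Press, 1999.

\bibitem{alt} R. P. Stanley, Alternating permutations and symmetric functions, \emph{J. Combin. Theory Ser. A} \textbf{114} (2007), 436--460.

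\bibitem{survey} R. P. Stanley, A survey of alternating permutations, \emph{Contemp. Math.} \textbf{531} (2010), 165--196; arXiv:0912.4240.

\bibitem{stem} J. R. Stembridge, Some conjectures for immanants, \emph{Canad. J. Math.} \textbf{44} (1992), 1079--1099.

\end{thebibliography}

\end{document}
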